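\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Convergence of submanifolds with bounded total curvature]
{A sharp Gromov--Hausdorff convergence theorem for submanifolds of $\R^n$ with bounded total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gromov--Hausdorff compactness for $m$-manifolds properly immersed in a ball of $\R^n$ with bounded total curvature $\int|A|^m$. No bound is assumed on the volume, the topology or the size of charts. The limit is a topological manifold outside finitely many points, each of which absorbs total curvature at least $m^{m/2}|S^m|$. This constant is sharp in every dimension and codimension. The main tool is a volume estimate obtained by counting critical points. As applications, we bound the isothermal radius of a surface whenever its total curvature is less than $8\pi$, and we remove the hypotheses on area and isothermal radius from the convergence theorem of Sun and Zhou.
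\end{abstract}
\maketitle

\section{Introduction}

Let $2\le m<n$, and let $F:M\to\R^n$ be a smooth immersion of a connected $m$-manifold without boundary. We write $g$, $d$, $\mu$ for the induced metric, distance and volume, $A$ for the second fundamental form, and $\nu=|A|^m\mu$. This paper concerns sequences of immersions with a bound on the scale invariant total curvature
$$\nu(M)=\int_M|A|^m\,d\mu .$$

Above this exponent the picture is classical. Langer \cite{L} for surfaces, and Breuning \cite{Br} in general, showed that bounds on the volume and on $\|A\|_{L^p}$, $p>m$, give graphs of uniform size and hence compactness. For $p=m=2$ such graphs need not exist. Their place is taken by Simon's decomposition \cite{LS} and by the conformal charts of M\"uller--\v{S}ver\'ak \cite{MS}, H\'elein \cite{H} and Kuwert--Li \cite{KL}. These charts lead to bubble tree limits for closed surfaces of fixed type \cite{CL14,MoR}. There is also an intrinsic convergence theory for surfaces with bounded $L^1$ norm of the Gauss curvature; see Shioya \cite{Sh}, Li--Sun--Tang \cite{LST} and Chen--Li \cite{CL22}.

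For surfaces in a ball, with no control of the topology, Sun and Zhou \cite{SZ} introduced the following quantity.

\begin{defn}[Isothermal radius]
The isothermal radius $i_g(x)$ of a surface at $x$ is the supremum of all $r$ for which the geodesic ball $B_r(x)$ lies in the image of a conformal chart that is defined on the unit disk and sends $0$ to $x$.
\end{defn}

They proved that a sequence of proper immersions into a ball subconverges, intrinsically in $L^p$ and extrinsically weakly in $W^{2,2}$, under three hypotheses: $\int|A|^2\le\Lambda<4\pi$, an area bound $V$, and a lower bound for $i_g$. They also showed that the last hypothesis follows from the others if $\Lambda$ is below a non-explicit constant $\eps_0(V)$. See \cite{BZ} for an application.

Less is known for $m\ge3$. Martino and Rivi\`ere \cite{MR} proved compactness for closed manifolds of even dimension under a bound for $A$ in $W^{m/2-1,2}$, a space that embeds in $L^m$. They point out that the case of an $L^m$ bound is open.

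We treat an $L^m$ bound of any size, in all dimensions. Let $\B_R\subset\R^n$ be the open ball of radius $R\in(0,\infty]$ about $0$, and put
$$\Lambda_m=m^{m/2}|S^m|,\qquad\text{so that }\Lambda_2=8\pi .$$
A manifold properly immersed in $\B_R$ is in general incomplete. To speak of pointed convergence we use the complete distance $\hat d$ of the metric $\rho(F)^{-2}g$, where $\rho(z)=\min\{1,R-|z|\}$. If $R=\infty$, then $\hat d=d$.

\begin{thm}[Convergence theorem]\label{main}
Let $F_k:(M_k,o_k)\to(\B_R,0)$ be proper immersions of connected $m$-manifolds, oriented if $m=2$, such that
$$\int_{M_k}|A_k|^m\,d\mu_k\le\Lambda<\infty .$$
Assume $\inf_k\operatorname{diam}M_k>0$, which is automatic for noncompact $M_k$. Then the following hold for a subsequence.
\begin{enumerate}[$1)$]
\item $($Intrinsic convergence$)$ The spaces $(M_k,\hat d_k,o_k)$ converge in the pointed Gromov--Hausdorff sense to a space $(X,\hat d,o)$, and $\mu_k,\nu_k$ converge to Radon measures $\mu,\nu$. There is a length metric $d$ on $X$, locally equivalent to $\hat d$, and $F_k$ converges locally uniformly to a map $F:X\to\B_R$ that preserves the $d$-length of rectifiable curves. If $x_k\to x$, $y_k\to y$ and $d(x,y)<R-|F(x)|$, then $d_k(x_k,y_k)\to d(x,y)$.
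\item For $r<R$, every component of $F^{-1}(\overline\B_r)$ is compact. If the volumes $\mu_k(M_k)$ are bounded, then $F$ is proper.
\item $($Regularity$)$ The set $S=\{q\in X:\nu(\{q\})\ge\Lambda_m\}$ has at most $\Lambda/\Lambda_m$ points, and $X\setminus S$ is a topological $m$-manifold. In particular, $X$ is a manifold if $\Lambda<\Lambda_m$.
\item $($Extrinsic convergence$)$ Let $m\ge3$, $q\in X\setminus S$ and $q_k\to q$. For small $r$, $F$ is a bi-Lipschitz embedding of $B_r(q)$, with constant tending to $1$ as $r\to0$. Near $F(q)$, the varifolds defined by $F_k|_{B_r(q_k)}$ converge to the multiplicity one varifold on $F(B_r(q))$, and this varifold has weak second fundamental form in $L^m$.
\end{enumerate}
\end{thm}

For $m\ge3$ we do not claim convergence of the metric coefficients in charts. For surfaces we do obtain it. Set $\gamma_3=8\pi$ and $\gamma_n=4\pi$ for $n\ge4$.

\begin{thm}[Convergence of surfaces]\label{surfaces}
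In Theorem \ref{main} let $m=2$, and let $S'=\{q:\nu(\{q\})\ge\gamma_n\}$, a finite set containing $S$. Then $X\setminus S$ is a Riemann surface. After passing to a subsequence, every compact subset of $X\setminus S$ has a neighborhood with smooth embeddings $\Phi_k$ into $M_k$, for large $k$, such that $\Phi_k(x)\to x$ uniformly and:
\begin{enumerate}[$1)$]
\item The complex structures of $M_k$, pulled back by $\Phi_k$, converge smoothly to that of $X\setminus S$.
\item Away from $S'$, $F$ is a $W^{2,2}_{loc}$ conformal immersion, and $F_k\circ\Phi_k\to F$ weakly in $W^{2,2}_{loc}$ and strongly in $W^{1,p}_{loc}$ for all $p<\infty$.
\item Away from $S'$, $g=dF\otimes dF$ is a continuous Riemannian metric that gives curves the same length as $d$ does, and $\Phi_k^*g_k\to g$ in $L^p_{loc}$ for all $p<\infty$.
\end{enumerate}
In particular, if $\Lambda<\gamma_n$, then $S'=\emptyset$ and $d=d_g$.
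\end{thm}

The case $\Lambda<4\pi$ contains the theorem of \cite{SZ}. The hypothesis on $i_g$ is gone, and the area bound is used only for the properness of the limit. The constants $\Lambda_m$ and $\gamma_n$ cannot be increased; see Section \ref{examples}.

The two hypotheses can be dropped because they hold automatically in the interior. Let $D_r(x)$ be the component of $F^{-1}(\B_r(F(x)))$ that contains $x$.

\begin{prop}[Volume estimate]\label{volume}
Let $F:M\to\B_R$ be a proper immersion, let $\theta\in(0,1)$ and $r\le\theta R$. Then every component $D$ of $F^{-1}(\B_r)$ satisfies
$$\mu(D)\le C(m,n,\theta)\,r^m\Big(1+\int_M|A|^m\,d\mu\Big).$$
\end{prop}

\begin{prop}[Isothermal radius estimate]\label{disk}
For each $\gamma<8\pi$ there is $c_0=c_0(n,\gamma)\in(0,1)$ with the following property. Suppose $M$ is an oriented surface, $D_r(x)$ has compact closure, and $\int_{D_r(x)}|A|^2d\mu\le\gamma$. Then $D_t(x)$ is a smoothly bounded disk for some $t\in[c_0r,r]$. In particular $i_g(x)\ge c_0r$. The statement is false for $\gamma=8\pi$.
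\end{prop}

Proposition \ref{volume} is an analogue of F\'ary's bound \cite{Fa} for the length of a curve in a ball. For intrinsic results on Euclidean volume growth see \cite{Ca}. Our proof uses the method of Chern and Lashof \cite{ChL}, in which critical points are counted by integrating over the normal bundle. The point is to separate the indices. Local minima measure volume, and critical points of index one require curvature. On a connected sublevel set the number of minima exceeds the number of index one points by at most one.

The constant $\Lambda_m$ is the one in B.-Y. Chen's form \cite{Ch} of the Chern--Lashof inequality. Counting of critical points has also been used recently in \cite{MR,Zha,Zho}. Two further ideas are borrowed. Graphs over most of a plane appear in \cite{LS} and in the work of Semmes \cite{Se}. Good slices, and the absence of branching when $S^{m-1}$ is simply connected, appear in \cite{MR}.

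Section \ref{prelim} collects quoted results and notation. Section \ref{estimates} contains the estimates for volume and distance. In Section \ref{convergence} we construct the limit and prove Theorem \ref{main} for $m\ge3$. Section \ref{app1} proves Proposition \ref{disk}. Section \ref{app2} proves Theorem \ref{surfaces}, which completes Theorem \ref{main}, and gives the examples.

\section{Preliminaries and Notations}\label{prelim}

\subsection{Flat sets and varifolds}
We write $d_H$ for the Hausdorff distance.

\begin{thm}[Reifenberg \cite{Re}]\label{reif}
There is $\delta_0(m,n)>0$ with the following property. Let $E\subset\R^n$ be closed, $z_0\in E$ and $r_0>0$. Suppose that for all $z\in E\cap\B_{r_0}(z_0)$ and $r\le r_0$ there is an affine $m$-plane $L\ni z$ with $d_H(E\cap\B_r(z),L\cap\B_r(z))\le\delta_0r$. Then $z_0$ has a neighborhood in $E$ homeomorphic to $\R^m$.
\end{thm}

\begin{thm}[Hutchinson \cite{Hu}]\label{hutch}
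Consider proper immersions of $m$-manifolds, not necessarily connected, into a fixed open ball, with bounded volume and bounded $\int|A|^m$. A subsequence of the associated varifolds converges to an integral varifold with weak second fundamental form in $L^m$.
\end{thm}

\subsection{Conformal maps}
Let $\D\subset\mathbb C$ be the unit disk.

\begin{thm}[H\'elein \cite{H}, Kuwert--Li \cite{KL}]\label{helein}
Let $G_k:\D\to\R^n$ be conformal immersions with induced metrics $e^{2u_k}|dz|^2$. Suppose that the areas and the points $G_k(0)$ are bounded, and that $\int|A_k|^2d\mu_k\le\gamma<\gamma_n$. Then, along a subsequence, either $G_k$ converges locally uniformly to a constant, or $u_k$ is bounded in $L^\infty_{loc}$ and $G_k$ converges weakly in $W^{2,2}_{loc}$ to a conformal immersion.
\end{thm}

In the second case the conformal factor of the limit is continuous \cite{MS,KL}. We also use Gr\"otzsch's theorem \cite[Chapter III]{Ah}, in the following form. There is an increasing function $\mathcal G:(0,\infty)\to(0,\infty)$, with $\mathcal G(t)\to\infty$ as $t\to\infty$, such that
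\begin{equation}\label{grotzsch}
\int_\D|\nabla u|^2\ge\mathcal G(t)
\end{equation}
whenever $u$ is Lipschitz, has compact support in $\D$, and equals $1$ on an arc whose endpoints have hyperbolic distance $t$.

\subsection{Notations}
Euclidean balls are written $\B_r(z)$ and intrinsic balls $B_r(x)$. We have $B_r(x)\subset D_r(x)$. The notation $U\Subset M$ means that $U$ has compact closure. If $D_r(x)\Subset M$, then $F:D_r(x)\to\B_r(F(x))$ is proper. If $F$ is proper into $\B_R$, then $D_r(x)\Subset M$ for $r<R-|F(x)|$.

The tangent and normal spaces are $T_x,N_x\subset\R^n$, and $P_x$ is the orthogonal projection onto $T_x$. The norm $|A|$ is the Hilbert--Schmidt norm, so the operator norm of $\nabla_eP$ is at most $|A||e|$. For $\xi\in N_x$ we put $A_\xi=\langle A,\xi\rangle$. The volume of the unit ball of $\R^j$ is $\omega_j$, and $|\cdot|$ also denotes Lebesgue measure. Constants $C,c>0$ depend only on $m,n$ unless stated otherwise. From Section \ref{convergence} on they may also depend on the bound for the total curvature.

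\section{Estimates of the volume and the distance}\label{estimates}

\subsection{Counting critical points}
Let $\phi$ be a smooth function on an open set containing $F(M)$. For $v\in\R^n$ and $\xi\in N_x$ put
\begin{gather*}
h_v=\phi\circ F-\langle v,F\rangle,\qquad \mathcal E(x,\xi)=\nabla\phi(F(x))+\xi,\\
Q(x,\xi)=\nabla^2\phi(F(x))|_{T_x}-A_\xi .
\end{gather*}
A point $x$ is critical for $h_v$ if and only if $v=\mathcal E(x,\xi)$ for some $\xi\in N_x$. The Hessian of $h_v$ at $x$ is then $Q(x,\xi)$. Split the tangent space of the normal bundle into horizontal and vertical parts, and split $\R^n=T_x\oplus N_x$. Then $d\mathcal E$ is block triangular with diagonal blocks $Q$ and $I$, so its Jacobian is $|\det Q|$. By Sard's theorem, $h_v$ is a Morse function for almost every $v$.

For a symmetric matrix $Q$, let $J_j(Q)=|\det Q|$ if $Q$ has exactly $j$ negative eigenvalues, and $J_j(Q)=0$ otherwise.

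\begin{lemma}\label{count}
Let $D\subset D'\subset M$ and $W\subset\R^n$ be Borel sets, with $D$ connected. Suppose that for almost every $v\in W$ there is a regular value $c_v>\sup_Dh_v$ such that the component of $\{h_v\le c_v\}$ containing $D$ is a compact subset of $D'$. Then
$$\int_D\int_{\{\xi:\,\mathcal E\in W\}}J_0(Q)\,d\xi\,d\mu\le|W|+\int_{D'}\int_{\{\xi:\,\mathcal E\in W\}}J_1(Q)\,d\xi\,d\mu .$$
\end{lemma}

\begin{proof}
Let $h_v$ be Morse, with $n_j$ critical points of index $j$ in that component. The component is homotopy equivalent to a CW complex with $n_j$ cells of dimension $j$ \cite[\S3]{Mi}. It is connected, so $n_0\le1+n_1$. Thus the number of local minima in $D$ is at most one plus the number of index one points in $D'$. Integrate over $v\in W$ and apply the area formula to $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{volume}]
Replace $M$ by the component of $F^{-1}(\B_{r/\theta})$ containing $D$, and rescale so that $R=1$ and $r=\theta$. Constants may now depend on $\theta$. Take
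$$\phi(z)=(1-|z|^2)^{-1},\qquad b=1+\sup_{\B_\theta}|\nabla\phi|,\qquad W=\B_b .$$
Then $\nabla^2\phi\ge2I$. For $v\in W$ we have $h_v\le\phi_0+b$ on $D$, where $\phi_0=(1-\theta^2)^{-1}$. Choose a regular value $c_v\in(\phi_0+b,\phi_0+b+1)$. The set $\{h_v\le c_v\}$ lies in the compact set $D'=\{\phi\circ F\le\phi_0+2b+1\}$, so Lemma \ref{count} applies.

On $D'$ we have $|\nabla\phi|+|\nabla^2\phi|\le C$, and $\mathcal E\in W$ implies $|\xi|\le C$. If $J_1(Q)\ne0$, then $|A_\xi|\ge2$, and hence $|Q|\le C|A_\xi|\le C|A|$. So the right side in Lemma \ref{count} is at most $C+C\nu(M)$.

If $x\in D$, $|A|(x)\le1$ and $|\xi|<1$, then $\mathcal E\in W$ and $Q\ge I$. So the left side is at least $\omega_{n-m}\,\mu(D\cap\{|A|\le1\})$. Finally, $\mu(D\cap\{|A|>1\})\le\nu(M)$.
\end{proof}

We also need a version with exact constants. The next lemma is classical \cite{ChL,Ch}.

\begin{lemma}\label{det}
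At every point and for every $a>0$,
$$\int_{\{\xi\in N_x:\,|\xi|<a\}}|\det A_\xi|\,d\xi\le\frac{2\omega_na^n}{\Lambda_m}|A|^m .$$
If $M$ is closed, then $\nu(M)\ge\Lambda_m$.
\end{lemma}

\begin{proof}
In a suitable orthonormal basis of $N_x$ we have $|A_\xi|^2=|A|^2\sum_i\beta_i\xi_i^2$, with $\beta_i\ge0$ and $\sum\beta_i=1$. By the arithmetic-geometric mean inequality and convexity,
$$|\det A_\xi|\le m^{-m/2}|A_\xi|^m\le m^{-m/2}|A|^m\sum_i\beta_i|\xi_i|^m .$$
Comparison with a Gaussian integral gives
$$\int_{|\xi|<1}|\xi_1|^m\,d\xi=\frac{\Gamma(\frac{m+1}2)\,\pi^{(n-m-1)/2}}{\Gamma(1+\frac n2)}=\frac{2\omega_n}{|S^m|}.$$
This proves the first claim. On a closed manifold each $h_v$ has at least two critical points. The area formula with $\phi=0$ and $v\in\B_1$ then gives the second claim.
\end{proof}

Define
$$w(z)=\frac{\omega_{n-m}}{\omega_n}(1-|z|^2)_+^{(n-m)/2}.$$
Slicing the unit ball shows that $\int_Lw=1$ for every linear $m$-plane $L$.

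\begin{lemma}\label{weighted}
Let $F(x)=0$ and $D_3(x)\Subset M$. Put $\kappa=1$ if $m\ge3$ and $\kappa=2$ if $m=2$. Then
\begin{align*}
\int_{D_1(x)}w(F)\,d\mu\le1&+\frac{\kappa}{\Lambda_m}\int_{D_3(x)}(1+|F|)^n\,d\nu\\
&+C\int_{D_3(x)}\big(|A|+|A|^{m-1}\big)\,d\mu .
\end{align*}
\end{lemma}

\begin{proof}
Take $\phi=|z|^2/2$, $W=\B_1$, $D=D_1(x)$ and $D'=D_3(x)$. Then $Q=I-A_\xi$, and $h_v=\frac12|F-v|^2$ up to a constant. Choose a regular level $|F-v|=a_v\in(1+|v|,2)$. The component of the sublevel set that contains $D$ is a compact subset of $D'$, so Lemma \ref{count} applies.

Consider a point of $D$. The set $\{\xi:|F+\xi|<1\}$ has measure
$$\omega_{n-m}(1-|PF|^2)^{(n-m)/2}\ge\omega_nw(F).$$
On this set $|\xi|<2$, so $J_0(Q)\ge(1-2|A|)_+^m\ge1-2m|A|$. Hence the left side in Lemma \ref{count} is at least $\omega_n\int_Dw(F)\,d\mu-C\int_D|A|\,d\mu$.

For the right side, let $Y$ be a symmetric matrix with eigenvalues $y_1\le\dots\le y_m$. Then $J_1(Y)=(y_1)_-\prod_{j\ge2}(y_j)_+$. Also $J_1(I+Y)=0$ unless $y_1<-1$, and in that case $|Y|>1$ and
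$$J_1(I+Y)\le(y_1)_-\prod_{j\ge2}\big(1+(y_j)_+\big)\le J_1(Y)+C|Y|^{m-1}.$$
We apply this to $Y=-A_\xi$, where $|\xi|<1+|F|\le4$. For $m\ge3$ the matrices $Y$ and $-Y$ cannot both be nonsingular of index one. So in all cases $J_1(Y)+J_1(-Y)\le\kappa|\det Y|$. The symmetry $\xi\mapsto-\xi$ and Lemma \ref{det} give
$$\int_{|\xi|<1+|F|}J_1(I-A_\xi)\,d\xi\le\frac{\kappa\,\omega_n}{\Lambda_m}(1+|F|)^n|A|^m+C|A|^{m-1}.$$
Insert both bounds in Lemma \ref{count} and divide by $\omega_n$.
\end{proof}

\subsection{Graphs over most of a tangent plane}
Define the potential
$$I_r(x)=\int_{B_{2r}(x)}\Big(\frac r{d(x,y)}\Big)^{1/2}d\nu(y).$$
Let $\alpha:[0,\ell]\to M$ be a minimizing geodesic of unit speed. If $\alpha(t_0)$ is a point of $\alpha$ nearest to $y$, then $|t-t_0|\le2d(\alpha(t),y)$. Fubini's theorem therefore gives
\begin{equation}\label{average}
\int_0^\ell I_r(\alpha(t))\,dt\le C\sqrt{r\min\{r,\ell\}}\;\nu\big(B_{\ell+2r}(\alpha(0))\big).
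\end{equation}

\begin{lemma}\label{graph}
Let $B_{2r}(x)\Subset M$ and $0<\eta\le\frac12$. There are an open set $\Omega\subset T_x\cap\B_r$ and a smooth injective map $\sigma:\Omega\to M$ such that
$$|(T_x\cap\B_r)\setminus\Omega|\le C\eta^{-m}I_r(x)\,r^m,$$
the Jacobian of $\sigma$ lies between $1$ and $(1+\eta)^m$, and for $z\in\Omega$
$$d(x,\sigma(z))\le(1+\eta)|z|,\qquad|F(\sigma(z))-F(x)-z|\le2\eta|z| .$$
\end{lemma}

\begin{proof}
On $U=\{y:\|P_y-P_x\|<\eta\}$, the map $\Pi=P_x(F-F(x))$ is a local diffeomorphism into $T_x$. It satisfies $\|d\Pi\|\le1$ and $\|(d\Pi)^{-1}\|\le(1-\eta^2)^{-1/2}\le1+\eta$. For each unit vector $e\in T_x$, lift the ray $t\mapsto te$ to $U$, starting from $x$. Let $[0,\tau(e))\subset[0,r)$ be the maximal interval of existence, and call the lift $\sigma(te)$.

The set $\Omega=\{te:t<\tau(e)\}$ is open, $\sigma$ is smooth, and $\Pi\circ\sigma=\mathrm{id}$. The velocity of a lift has length at most $1+\eta$. Viewed in $\R^n$, it differs from $e$ by at most $\eta(1+\eta)$. This proves everything except the bound on the measure.

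If $\tau(e)<r$, the lift converges in $M$, and the limit is not in $U$. Hence $\eta\le2\int_0^{\tau(e)}|A|(\sigma(te))\,dt$. H\"older's inequality gives
$$\eta^m\le Cr^{1/2}\int_0^{\tau(e)}|A|^m(\sigma(te))\,t^{m-3/2}\,dt .$$
Integrating over these $e$, we get
$$\eta^m\mathcal H^{m-1}(\{\tau<r\})\le C\int_\Omega|A|^m(\sigma(z))\Big(\frac r{|z|}\Big)^{1/2}dz\le CI_r(x).\qedhere$$
\end{proof}

\begin{lemma}\label{lower}
\begin{enumerate}[$(a)$]
\item If $B_r(x)\Subset M$, $B_r(x)\ne M$ and $\nu(B_r(x))\le\Lambda$, then $\mu(B_r(x))\ge c(\Lambda)r^m$.
\item Let $F:M\to\B_R$ be proper with $\nu(M)\le\Lambda$, and let $r<r'<R$. Any two points in the same component of $F^{-1}(\B_r)$ can be joined in $F^{-1}(\B_{r'})$ by a curve of length at most $C(\Lambda,r/r',r'/R)\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ There is a minimizing geodesic of length $r/2$ starting at $x$. For $s\le r/4$, \eqref{average} gives a point $y$ on it with $I_s(y)\le C\Lambda s/r$. Take $s=cr/(1+\Lambda)$ and $\eta=\frac12$. Lemma \ref{graph} at $y$ gives a subset of $B_r(x)$ of volume at least $\frac12\omega_ms^m$.

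$(b)$ Let $D$ be the component and $s=(r'-r)/4$. The claim is clear if $B_s(y)=M$ for some $y\in D$. Otherwise take a maximal $2s$-separated set $\{y_i\}\subset D$. The balls $B_s(y_i)$ are disjoint and lie in one component of $F^{-1}(\B_{r'})$. By $(a)$ and Proposition \ref{volume}, their number is bounded. The balls $B_{2s}(y_i)$ lie in $F^{-1}(\B_{r'})$ and cover the connected set $D$, and the claim follows.
\end{proof}

In particular there is $\lambda=\lambda(m,n,\Lambda)\ge2$ such that, if $D_{2r}(x)\Subset M$ and $\nu(D_{2r}(x))\le\Lambda$, then
\begin{equation}\label{compare}
D_r(x)\subset B_{\lambda r}(x),\qquad\mu(D_r(x))\le C(\Lambda)r^m .
\end{equation}

\subsection{Small total curvature}
The next definition will also be used in limit spaces.

\begin{defn}\label{flatdef}
A ball $B_r(x)$ is $\delta$-flat if there is an affine $m$-plane $L\ni F(x)$ such that
\begin{enumerate}[$(i)$]
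\item $d(x,y)\le|F(x)-F(y)|+\delta r$ for all $y\in B_r(x)$;
\item $d_H\big(F(B_r(x)),L\cap\B_r(F(x))\big)\le\delta r$;
\item $|\mu(B_r(x))-\omega_mr^m|\le\delta r^m$.
\end{enumerate}
\end{defn}

\begin{prop}\label{flat}
For each $\delta>0$ there is $\eps(\delta)>0$, depending also on $m,n$, such that $B_r(x)$ is $\delta$-flat whenever $D_{8r}(x)\Subset M$ and $\nu(D_{8r}(x))\le\eps(\delta)$.
\end{prop}

\begin{proof}
Normalize $r=\frac12$ and $F(x)=0$, and suppose $\nu(D_4(x))\le\eps$. We write $\Psi$ for quantities that depend only on $m,n,\eps$ and tend to $0$ with $\eps$. By Lemma \ref{det}, $D_4(x)\ne M$, so $M$ contains a point with $|F|=4$. Proposition \ref{volume} gives $\mu(D_3(x))\le C$. Lemma \ref{weighted} and H\"older's inequality then give
\begin{equation}\label{onesheet}
\int_{D_1(x)}w(F)\,d\mu\le1+\Psi .
\end{equation}

By \eqref{average} with $\ell=\eps$, there is $x'$ with $d(x,x')\le\eps$ and $I_1(x')\le C\eps^{1/2}$. Apply Lemma \ref{graph} at $x'$ with radius $1$ and $\eta=\eps^{1/(4m)}$. Put $L=T_{x'}$, $\Omega'=\Omega\cap\B_{1-2\eta}$ and $G=\sigma(\Omega')$. Then $|(L\cap\B_1)\setminus\Omega'|\le\Psi$, and for $z\in\Omega'$
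\begin{equation}\label{near}
d(x,\sigma(z))\le|z|+2\eta,\qquad|F(\sigma(z))-z|\le3\eta .
\end{equation}
Thus $G\subset D_1(x)$ and $\int_Gw(F)\,d\mu\ge1-\Psi$. Since $w\ge c$ on $\B_{3/4}$, comparison with \eqref{onesheet} shows that
\begin{equation}\label{rest}
\mu\big(B_{3/4}(x)\setminus G\big)\le\Psi .
\end{equation}

By Lemma \ref{lower}$(a)$ and \eqref{rest}, each $y\in B_{1/2}(x)$ is within intrinsic distance $\Psi$ of some $\sigma(z)\in G$. By \eqref{near}, $|F(y)-z|\le\Psi$ and $d(x,y)\le|F(y)|+\Psi$. This proves $(i)$ and one half of $(ii)$.

Conversely, each point of $L\cap\B_{1/2}$ is within $\Psi$ of some $z\in\Omega'$ with $|z|<\frac12-2\eta$, and then $\sigma(z)\in B_{1/2}(x)$. This proves the other half of $(ii)$. Finally,
$$\sigma(\Omega'\cap\B_{1/2-2\eta})\subset G\cap B_{1/2}(x)\subset\sigma(\Omega'\cap\B_{1/2+3\eta}).$$
Together with \eqref{rest} and the bound on the Jacobian, this gives $(iii)$.
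\end{proof}

\section{Intrinsic and extrinsic convergence}\label{convergence}

\subsection{Intrinsic convergence}
For blowup arguments we let the radius vary. Suppose that $F_k$ is proper into $\B_{R_k}$, where $R_k\to R\in(0,\infty]$, and define $\hat d_k$ with $\rho_k(z)=\min\{1,R_k-|z|\}$.

\begin{prop}\label{limit}
In this setting, with the other hypotheses of Theorem \ref{main}, conclusions $1)$ and $2)$ hold. Moreover, for $x\in X$,
\begin{equation}\label{limitflat}
8\lambda r<R-|F(x)|,\quad\nu(\overline B_{8\lambda r}(x))<\eps(\delta)\quad\Longrightarrow\quad B_r(x)\text{ is $\delta$-flat}.
\end{equation}
\end{prop}

\begin{proof}
Step 1. (Gromov--Hausdorff convergence) The functions $|F_k|$ and $\log\rho_k(F_k)$ are $1$-Lipschitz for $\hat d_k$. So for each $T$ there is $r<R$ such that, for large $k$, the $\hat d_k$-ball of radius $T$ about $o_k$ lies in $D_r(o_k)$. This ball has compact closure, and its volume is bounded by Proposition \ref{volume}. On it, $\hat d_k$ and $d_k$ are uniformly comparable at small scales. By Lemma \ref{lower}$(a)$ and the bound on the diameter, small balls have a uniform lower volume bound. Hence the $T$-balls are uniformly totally bounded.

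By Gromov's theorem \cite[Chapter 10]{P}, a subsequence converges to a proper length space $(X,\hat d,o)$, which is not a point. We realize the convergence in a common proper metric space. After passing to a further subsequence, $F_k\to F$ locally uniformly, $\mu_k\to\mu$ and $\nu_k\to\nu$. We have $F(X)\subset\B_R$ and $\nu(X)\le\Lambda$.

Step 2. (The distance) Define $d$ by weighting $\hat d$-length with $\rho\circ F$. In the same way, $d_k$ is obtained from $\hat d_k$ with the weight $\rho_k\circ F_k$, and these weights converge locally uniformly. Let $x_k\to x$ and $y_k\to y$. Subdividing a curve in $X$ and joining approximations of the division points gives $\limsup d_k(x_k,y_k)\le d(x,y)$. If $\liminf d_k(x_k,y_k)<R-|F(x)|$, then along a subsequence realizing the lower limit the minimizing geodesics have bounded $\hat d_k$-length, and so subconverge. Lower semicontinuity of weighted length gives $d(x,y)\le\liminf d_k(x_k,y_k)$. This proves the convergence of distances. Balls in $X$ will always refer to $d$.

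Step 3. (Flatness and length) Under the assumptions in \eqref{limitflat}, \eqref{compare} gives $\nu_k(D_{8r}(x_k))\le\eps(\delta)$ for large $k$. So $B_s(x_k)$ is $\delta$-flat for all $s\le r$. The three conditions pass to the limit, where for the lower bound in $(iii)$ we let $s\uparrow r$. This proves \eqref{limitflat}.

If $\nu(\{x\})=0$, it follows that $|F(y)-F(x)|/d(x,y)\to1$ as $y\to x$. A curve parametrized by arclength spends zero time in the countable set of atoms of $\nu$. Its image under $F$ therefore has unit speed almost everywhere, so $F$ preserves length.

Step 4. (Compactness of components) Let $x,y$ lie in one component $Z$ of $F^{-1}(\overline\B_r)$, and fix $r_1\in(r,R)$. Approximating a fine chain in $Z$ from $x$ to $y$ shows that, for large $k$, $x_k$ and $y_k$ lie in one component of $F_k^{-1}(\B_{r_1})$. Lemma \ref{lower}$(b)$ bounds $\hat d(x,y)$ independently of $x,y$. So $Z$ is closed and bounded, hence compact.

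If $\mu_k(M_k)\le V$, then $\mu(X)\le V$. By the lower volume bound, the closed set $F^{-1}(\overline\B_r)$ is covered by finitely many small compact balls. So $F$ is proper.
\end{proof}

\subsection{Concentration at one point}

\begin{lemma}\label{cone}
In Proposition \ref{limit}, suppose that $R=\infty$ and $\nu(X\setminus\{o\})=0$. For every component $Y$ of $X\setminus\{o\}$ there is a linear $m$-plane $L_Y$ such that $F:Y\to L_Y\setminus\{0\}$ is a locally isometric covering.

If $m\ge3$, then $X$ consists of $N$ copies of $\R^m$ glued at their origins. On each copy, $F$ is a linear isometry and $\mu$ is Lebesgue measure. Moreover
$$1\le N\le1+\nu(\{o\})/\Lambda_m .$$
\end{lemma}

\begin{proof}
Let $x\ne o$. By \eqref{limitflat}, all small balls centered near $x$ are $\delta$-flat for every $\delta>0$. By $(i)$ and $(ii)$, $F$ maps a small ball about $x$ isometrically onto a flat $m$-disk. By $(iii)$, $\mu$ is Lebesgue measure there. The affine plane of this disk is locally constant, so it is a fixed plane $L_Y$ on $Y$.

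A shortest path from $y\in Y$ to $o$ stays in $Y$ until its endpoint. It is mapped to a straight segment of the same length. Hence $0\in L_Y$ and $|F(y)|=d(o,y)$. So $F:Y\to L_Y\setminus\{0\}$ is a proper local isometry, and therefore a covering. For $m\ge3$ the target is simply connected, so this map is bijective. Also $\mu(\{o\})=0$ by \eqref{compare}. This gives the description of $X$, and $\int_{B_1(o)}w(F)\,d\mu=N$.

Now apply Lemma \ref{weighted} at $o_k$. Since $B_1(o_k)\subset D_1(o_k)$, the lower limit of the left side is at least $N$. Since $D_3(o_k)\subset B_{3\lambda}(o_k)$ and $F(o)=0$,
$$\limsup_{k\to\infty}\int_{D_3(o_k)}(1+|F_k|)^n\,d\nu_k\le\nu(\{o\}).$$
For $1\le j\le m-1$ and $s>0$, H\"older's inequality and \eqref{compare} give
$$\int_{D_3(o_k)}|A_k|^j\,d\mu_k\le Cs^{m-j}+C\nu_k\big(B_{3\lambda}(o_k)\setminus B_s(o_k)\big)^{j/m}.$$
Letting $k\to\infty$ and then $s\to0$ shows that these integrals tend to $0$. The bound on $N$ follows.
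\end{proof}

\subsection{Proof of Theorem \ref{main} for $m\ge3$}
\begin{proof}
Parts $1)$ and $2)$ are in Proposition \ref{limit}. The bound on the size of $S$ follows from $\nu(X)\le\Lambda$. Fix $q\in X\setminus S$ and $q_k\to q$.

Step 1. (Tangent cones) Let $s_j\to0$ and fix $r<R-|F(q)|$. Consider the immersions $s_j^{-1}(F_{k_j}-F_{k_j}(q_{k_j}))$ of $D_r(q_{k_j})$. They are proper into $\B_{r/s_j}$, so Proposition \ref{limit} applies with $R=\infty$. If $k_j$ grows fast enough, their subsequential limits are those of
$$\big(X,\ s_j^{-1}d,\ q,\ s_j^{-1}(F-F(q)),\ s_j^{-m}\mu,\ \nu\big).$$
The curvature measure of such a limit is a point mass of size $\nu(\{q\})<\Lambda_m$. By Lemma \ref{cone}, the limit is a single plane with Lebesgue measure.

Step 2. (Flatness at all small scales) We claim that for every $\delta>0$ there is $r_0>0$ such that $B_r(y)$ is $\delta$-flat for all $y\in B_{r_0}(q)$ and $r\le r_0$. Otherwise there are balls $B_{r_j}(y_j)$ that are not $\delta$-flat, with $y_j\to q$ and $r_j\to0$. If $d(y_j,q)>8\lambda r_j$ along a subsequence, then $\overline B_{8\lambda r_j}(y_j)$ lies in a shrinking punctured neighborhood of $q$. Its $\nu$-measure tends to $0$, contrary to \eqref{limitflat}. In the remaining case $d(y_j,q)\le8\lambda r_j$, and Step 1 with $s_j=r_j$ gives a contradiction.

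Step 3. (Manifold structure) Take $\delta\le\frac14$, and decrease $r_0$ so that $B_{r_0}(q)\cap S=\emptyset$. For $y,z\in B_{r_0/4}(q)$, condition $(i)$ with radius $2d(y,z)$ gives
\begin{equation}\label{bilip}
(1-2\delta)\,d(y,z)\le|F(y)-F(z)|\le d(y,z).
\end{equation}
Let $s\le r_0/5$ and $E=F(\overline B_s(q))$. Suppose $y\in\overline B_s(q)$, $|F(y)-F(q)|<s/4$ and $r\le s/4$. Then $d(y,q)<s/2$, and
\begin{equation}\label{sandwich}
F(B_r(y))\subset E\cap\B_r(F(y))\subset F(B_{r/(1-2\delta)}(y)).
\end{equation}
By $(ii)$, $E$ satisfies the hypothesis of Theorem \ref{reif} at $F(q)$ with constant $C\delta$. For small $\delta$, that theorem and \eqref{bilip} give a Euclidean neighborhood of $q$.

Step 4. (Varifold convergence) By \eqref{bilip}, $F_k(\partial B_s(q_k))$ misses $\B_{s/4}(F(q))$ for large $k$. So $F_k|_{B_s(q_k)}$ is proper over this ball, and Theorem \ref{hutch} applies. Every subsequential limit is an integral varifold whose weight in this ball is $F_\#(\mu|_{B_s(q)})$. Steps 2 and 3 apply at each point of $B_s(q)$ with $\delta$ arbitrarily small. By $(iii)$ and \eqref{sandwich}, the weight has density one at every point of $E$ in the ball. The limit is therefore the multiplicity one varifold on $E$, and the whole sequence converges.
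\end{proof}

\section{Application I -- The isothermal radius}\label{app1}

We choose an annulus with little curvature, find a level set in it that is nearly a union of circles, and apply the Gauss--Bonnet theorem. The final count is a local form of the familiar one for complete surfaces of finite total curvature \cite{W}.

\begin{proof}[Proof of Proposition \ref{disk}]
Suppose that no $c_0$ works. After scaling there are surfaces with $F_k(o_k)=0$, $D_1(o_k)\Subset M_k$ and $\nu_k(D_1(o_k))\le\gamma$, for which no $D_t(o_k)$ with $t\in[1/k,1]$ is a smoothly bounded disk. We write $D_t$ for $D_t(o_k)$.

Step 1. (Choice of scale) Take integers $j_k\to\infty$ with $j_k^{2j_k}\le k$. The interval $[1/k,1]$ contains $j_k$ intervals $[s/j_k,sj_k]$ with disjoint interiors. For one of them, $\nu_k(D_{sj_k}\setminus D_{s/j_k})\le\gamma/j_k$. Rescale so that $s=1$, and replace $M_k$ by $D_{j_k}$. This surface is noncompact by Lemma \ref{det}. Proposition \ref{limit} gives a limit $X$ with $R=\infty$. By \eqref{compare}, $\nu$ is concentrated at $o$, so Lemma \ref{cone} applies. We will show that $D_{t_k}$ is a disk for some $t_k\in[1,2]$.

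Step 2. (Choice of level) Let $Z_k=D_3\setminus D_{1/2}$. Then $\nu_k(Z_k)\to0$ and $\mu_k(Z_k)\le C$. If $t\in[1,2]$ and $y\in\partial D_t$, then $B_{1/2}(y)\subset Z_k$, and
$$I_{1/4}(y)\le\int_{Z_k}\big||F_k|-t\big|^{-1/2}d\nu_k .$$
The integral of the right side over $t\in[1,2]$ is at most $C\nu_k(Z_k)$. By the coarea formula, $\int_1^2\int_{\partial D_t}|A_k|\,ds\,dt\le\int_{Z_k}|A_k|\,d\mu_k\to0$. So there are regular values $t_k\in[1,2]$ of $|F_k|$ such that $\Gamma_k=\partial D_{t_k}$ satisfies
\begin{equation}\label{goodlevel}
\sup_{\Gamma_k}I_{1/4}\to0,\qquad\int_{\Gamma_k}|A_k|\,ds\to0 .
\end{equation}

Step 3. (Transversality) We claim that $|PF_k|\ge t_k/2$ on $\Gamma_k$ for large $k$. Let $y_k\in\Gamma_k$. By \eqref{compare} we may assume $y_k\to y\in X$ and $T_{y_k}\to T$. Since $|F(y)|\ge1$, the point $y$ lies in a component $Y$ of $X\setminus\{o\}$.

Apply Lemma \ref{graph} at $y_k$ with $r=\frac14$ and with $\eta_k\to0$ so slowly that $\eta_k^{-2}I_{1/4}(y_k)\to0$. In the limit, for every $z\in T$ with $|z|<\frac14$ there is $y'\in X$ with $d(y,y')\le|z|$ and $F(y')=F(y)+z$. Such a point $y'$ lies in $Y$. Hence $T=L_Y$, and in particular $F(y)\in T$. So $|PF_k|(y_k)/t_k\to1$, which proves the claim.

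Step 4. (Gauss--Bonnet) Let $e$ be the unit tangent of $\Gamma_k$ and $k_g$ its geodesic curvature as the boundary of $D_{t_k}$. The outer conormal is $PF_k/|PF_k|$. Differentiating $\langle F_k,e\rangle=0$ along $\Gamma_k$ gives
$$k_g\,|PF_k|=1+\langle F_k,A_k(e,e)\rangle\ge-t_k|A_k| .$$
Thus $k_g\ge-2|A_k|$. The curvature of $F_k(\Gamma_k)$ in $\R^n$ is then at most $|k_g|+|A_k|\le k_g+5|A_k|$.

Let $D_{t_k}$ have genus $h$ and $N\ge1$ boundary curves. By Fenchel's theorem each of these closed curves has total curvature at least $2\pi$ in $\R^n$. With \eqref{goodlevel} this gives $\int_{\Gamma_k}k_g\,ds\ge2\pi N-o(1)$. The Gauss curvature is at least $-\frac12|A_k|^2$, so
$$2\pi(2-2h-N)\ge-\frac\gamma2+2\pi N-o(1).$$
For large $k$ this says $4\pi(h+N-1)\le\gamma/2+o(1)<4\pi$. Hence $h=0$ and $N=1$, a contradiction.

A smoothly bounded disk is conformally equivalent to $\D$, and $B_t(x)\subset D_t(x)$. So $i_g(x)\ge c_0r$. The case $\gamma=8\pi$ is treated in Section \ref{examples}.
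\end{proof}

\section{Application II -- Convergence of surfaces}\label{app2}

\subsection{Proof of Theorem \ref{surfaces} and of Theorem \ref{main} for $m=2$}
\begin{proof}
Let $X$ be given by Proposition \ref{limit}. Fix $q\in X\setminus S$ and $q_k\to q$. By \eqref{compare} there are $r>0$ and $\gamma<8\pi$ such that $D_{4r}(q_k)\Subset M_k$ and $\nu_k(D_{4r}(q_k))\le\gamma$ for large $k$. Proposition \ref{disk} gives disks $\Delta_k$ with
$$B_{2a}(q_k)\subset\Delta_k\subset D_r(q_k),\qquad a=c_0r/2 .$$
Their areas are bounded by \eqref{compare}. Let $f_k:\D\to\Delta_k$ be biholomorphic with $f_k(0)=q_k$, and let $\psi_k=f_k^{-1}$. Constants may now depend on $r$ and $\gamma$.

Step 1. (Equicontinuity of $f_k$) Let $z_0\in\D$, and let $s$ be small, with $\sqrt s<1-|z_0|$. By the Courant--Lebesgue lemma, some circle $|z-z_0|=s'\in(s,\sqrt s)$ is mapped to a Jordan curve $\Gamma$ of length at most $\ell=C|\log s|^{-1/2}$. Apply Proposition \ref{disk} at a point of $\Gamma$, with radius $2\ell/c_0\le r$. It gives a disk $\Delta'\subset D_{2r}(q_k)$ that contains $\Gamma$. By \eqref{compare}, $\Delta'$ has diameter at most $C\ell$ in $M_k$.

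The curve $\Gamma$ bounds a disk inside $\Delta'$. It also bounds the disk $f_k(\{|z-z_0|<s'\})$. If these two disks were different, they would form a closed surface in $D_{2r}(q_k)$, contrary to Lemma \ref{det}. So $f_k(\{|z-z_0|<s\})$ has diameter at most $C\ell$.

Step 2. (Equicontinuity of $\psi_k$) Let $y\in B_a(q_k)$ and $s\le a/2$. The function
$$u=\min\Big\{1,\frac{\log^+(a/d_k(y,\cdot))}{\log(a/s)}\Big\}$$
has compact support in $\Delta_k$ and equals $1$ on $\overline B_s(y)$. Since $\mu_k(B_t(y))\le Ct^2$ for $t\le a$, its Dirichlet integral is at most $C/\log(a/s)$. This integral is conformally invariant. If $d_k(y,y')\le s$, then \eqref{grotzsch} shows that the hyperbolic distance $t$ between $\psi_k(y)$ and $\psi_k(y')$ satisfies $\mathcal G(t)\le C/\log(a/s)$. So the maps $\psi_k$ are equicontinuous on $B_{a/2}(q_k)$, and they send these balls into a fixed compact subset of $\D$.

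Step 3. (Complex structure) After passing to a subsequence, $f_k\to f:\D\to X$ locally uniformly, and $\psi_k\to\psi$ uniformly on $U=B_{a/2}(q)$. We have $f\circ\psi=\mathrm{id}$ on $U$, and $\psi\circ f=\mathrm{id}$ on the open set $f^{-1}(U)$. So $\psi$ is a chart.

Cover $X\setminus S$ by countably many such charts $\psi^i$, and take a diagonal subsequence. Each transition map $\psi^j\circ f^i$ is the locally uniform limit of the holomorphic maps $\psi_k^j\circ f_k^i$. So it is holomorphic, and the convergence is smooth. Thus $X\setminus S$ is a Riemann surface. This completes the proof of Theorem \ref{main}.

Step 4. (The embeddings) The local maps $\Phi_k^i=f_k^i\circ\psi^i$ satisfy
\begin{equation}\label{glue}
\psi_k^j\circ\Phi_k^i\circ f^j\to\mathrm{id}\quad\text{in }C^\infty_{loc}
\end{equation}
on overlaps. Over a compact set we glue finitely many of them in the usual way \cite[\S10.3.4]{P}. Namely, given a map $\Phi_k$ built from the earlier charts, we interpolate in the $i$-th chart by $f_k^i(\chi\psi^i+(1-\chi)\psi_k^i\circ\Phi_k)$, with a fixed cutoff function $\chi$. The resulting maps $\Phi_k$ still satisfy \eqref{glue}.

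For large $k$ they are therefore embeddings on all balls of some fixed radius. Since $\Phi_k(x)\to x$ uniformly, they are also globally injective for large $k$. The convergence of the complex structures follows from \eqref{glue}.

Step 5. (Sobolev convergence) Let $x\in X\setminus S'$. Choose a small closed coordinate disk about $x$ whose $\nu$-measure is less than $\gamma_n$. Theorem \ref{helein} applies to $G_k=F_k\circ f_k$ on this disk. The uniform limit $G=F\circ f$ is not constant, because $F$ preserves length. So the conformal factors $u_k$ are locally bounded, and $G_k\to G$ weakly in $W^{2,2}_{loc}$. The map $G$ is a conformal immersion with metric $e^{2u}|dz|^2$, where $u$ is continuous.

By \eqref{glue} and Rellich's theorem, $F_k\circ\Phi_k\to F$ weakly in $W^{2,2}_{loc}$ and strongly in $W^{1,p}_{loc}$ for all $p<\infty$. Hence $\Phi_k^*g_k\to g$ in $L^p_{loc}$.

It remains to compare lengths. The bound on $u_k$ shows that $f$ is locally bi-Lipschitz, so $d$ and $g$ have the same rectifiable curves. The function $dG\in W^{1,2}_{loc}$ has Lebesgue points outside a set of $\mathcal H^1$-measure zero. At these points the Lipschitz map $G$ is differentiable, and $dG$ is $e^u$ times a linear isometry. For a Lipschitz curve $\alpha$ in the chart we get $|(G\circ\alpha)'|=e^{u(\alpha)}|\alpha'|$ almost everywhere. Since $F$ preserves $d$-length, the $d$-length and the $g$-length agree. If $S'=\emptyset$, this gives $d=d_g$.
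\end{proof}

\subsection{Sharpness}\label{examples}
Consider the hypersurface obtained by rotating a catenary,
$$(t,e)\mapsto(e\cosh t,\,t)\in\R^{m+1}\subset\R^n,\qquad(t,e)\in\R\times S^{m-1}.$$
All its principal curvatures have absolute value $\cosh^{-2}t$, and its volume element is $\cosh^mt\,dt\,de$. Therefore
$$\int|A|^m\,d\mu=m^{m/2}|S^{m-1}|\int_\R\frac{dt}{\cosh^mt}=m^{m/2}|S^m|=\Lambda_m .$$
Move a point of the waist $\{t=0\}$ to the origin, scale by $1/k$, and take the component of the preimage of $\B_R$ through that point. The limit consists of two flat $m$-balls glued at their centers, which is not a manifold. So $\Lambda_m$ is optimal in Theorem \ref{main} for all $m$ and $n$, and $\gamma_3$ is optimal in Theorem \ref{surfaces}. For $m=2$ the waist is a noncontractible loop of length $2\pi/k$. The isothermal radius at the base point therefore tends to $0$, and Proposition \ref{disk} fails for $\gamma=8\pi$.

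For $n\ge4$, take $F_k(z)=(z/k,z^2)\in\mathbb C^2$, restricted to the preimage of $\B_R$. These surfaces have $\int|A_k|^2d\mu_k\le4\pi$. They converge to a flat cone of angle $4\pi$, whose distance is not induced by a continuous Riemannian metric near the vertex. So $\gamma_n=4\pi$ is optimal as well.

\end{document}
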